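\documentclass{ws-procs975x65}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\av#1{\langle #1\rangle}
\def\eps{\varepsilon}

\begin{document}

\title{How Large Is a Universe of Black Holes?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed dust universe of mass $M$ has radius $a_F=4M/3\pi$ at its maximum of expansion. We ask what becomes of this relation when the dust is replaced by black holes with arbitrary proper masses $m_i$ and arbitrary positions, in conformally flat, time-symmetric initial data. The radius $a$ is defined by the physical volume between the horizons. We prove that every such universe obeys $a/a_F\le 1+\kappa\eps+O(\eps^{7/5})$, where $\eps=\sum_i(m_i/M)^{5/3}$, and that the constant $\kappa=\frac{9}{20}(3\pi/2)^{2/3}$ is the best possible. We also bound $a$ from both sides by the interaction energy in excess of that of a uniform distribution. This gives a necessary and sufficient condition for the Friedmann radius to be recovered, and a corrected Friedmann constraint with a controlled error. These results require no symmetry and no minimum separation between the masses.
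\end{abstract}

\bodymatter

\section{Introduction}

Stars, galaxies and black holes occupy a tiny fraction of space, yet the Friedmann equations describe them by a smooth density. For a closed universe at its maximum of expansion these equations make a simple prediction: in geometrised units, a total mass $M$ gives a radius $a_F=4M/3\pi$. The arrangement of the mass plays no part. In an isolated system it does, because interaction energy contributes to the mass seen from infinity\cite{bl}. One would like to know how far the arrangement can change the size of a universe, and in which direction.

Exact initial data containing many black holes are a natural place to study this\cite{lw,crt,review}. Using regular lattices\cite{crt} and clusters of image masses\cite{images}, Clifton\cite{clifton} found that interactions inside a cluster affect the cosmological scale just as mass does. Interactions across cosmological distances appeared to have little effect, despite being comparable to $M$. He left open what happens when structure forms.

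The closest general result is due to Korzy\'nski\cite{kor}. He measured the scale by averaging the conformal factor over an auxiliary sphere, and showed that it is near $a_F$ if the masses are evenly spread and no two are too close. Large departures have since been found for nested structures of dust\cite{kor2} and, numerically, for symmetric clusters of black holes\cite{durk}. Random\cite{bg} and Swiss-cheese-like\cite{fg} arrangements have also been studied. Horizons have been located rigorously for discretised dust clouds\cite{benko} and for collapsing clusters\cite{bot}. We know of no earlier estimate of the physical volume that holds for all arrangements.

Here we give such estimates. Theorems 1 and 2 show how the volume depends on interaction energy, which answers Clifton's question at the level of initial data. Theorems 3 and 4 find the largest volume that a given mass can support. The main idea is to apply the sharp Sobolev inequality to a function built from the harmonic functions of the physical metric, and to use the Penrose inequality near the horizons.

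\section{Cosmological Models with Arbitrary Masses}

Take $N\ge2$ distinct points $x_i$ on the unit sphere $S^3\subset R^4$, with round metric $g_0$, and constants $\alpha_i>0$. The time-symmetric vacuum constraints are solved by\cite{crt}
\beq
g=\psi^4g_0\,,\qquad \psi=\sum_i\psi_i\,,\qquad \psi_i=\frac{\alpha_i}{|x-x_i|}\,, \label{data}
\eeq
where $|x-x_i|=2\sin(\chi_i/2)$ is the chordal distance. In the notation of Ref.~\refcite{clifton}, $\alpha_i=\sqrt{\tilde m_i}$. Each term obeys $L\psi_i=4\pi\alpha_i\delta_{x_i}$, with $L=-\Delta+\frac34$. Each $x_i$ is an asymptotically flat end, whose ADM mass is the proper mass
\beq
m_i=2\alpha_ib_i\,,\qquad b_i=\sum_{j\ne i}\frac{\alpha_j}{|x_i-x_j|}\,. \label{mass}
\eeq
We write
\beq
M=\sum_im_i\,,\quad \mu_i=\frac{m_i}{M}\,,\quad \eps=\sum_i\mu_i^{5/3}\,,\quad \kappa=\frac9{20}\Big(\frac{3\pi}2\Big)^{2/3}=1.2648\ldots
\eeq
Each pair contributes equally to its two masses in Eq.~(\ref{mass}), so $\mu_i\le\frac12$. Also $\mu_i\le\eps^{3/5}\le1$, and hence $\sum_i\mu_i^p\le\eps^{3p/5}$ for $p\ge\frac53$. The number $\eps$ is small exactly when every $\mu_i$ is small. For equal masses it is $N^{-2/3}$.

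Angle brackets denote averages over $(S^3,g_0)$, and $|X|$ is the round volume of a set. The symbols ${\rm Vol}$, ${\rm Area}$ and $dV$ refer to $g$. The letter $C$, and the constants implied by $O(\cdot)$, stand for numbers that are independent of $N$, the $x_i$ and the $\alpha_i$. Except when constructing examples we use units in which $a_F=1$, so that $m_i=3\pi\mu_i/4$.

{\bf The Cosmological Region:} Remove from space the closure of the union of all closed minimal surfaces, and let $E_i$ be the remaining component that contains the $i$th end. Huisken and Ilmanen (Lemma 4.1 of Ref.~\refcite{hi}) show that $E_i$ has just this one end, and that it is bounded by finitely many minimal spheres. These form the outermost horizon of that end. The Penrose inequality, in the form proved by Bray\cite{bray}, states that
\beq
{\rm Area}(\partial E_i)\le16\pi m_i^2\,. \label{penrose}
\eeq
The cosmological region ${\cal C}$ is the complement of $\bigcup_iE_i$, and we define its radius $a$ by
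\beq
{\rm Vol}({\cal C})=2\pi^2a^3\,.
\eeq
This depends only on the physical metric. Every compact region bounded by minimal surfaces lies in ${\cal C}$. Our upper bounds therefore remain true if one also discards the interiors of horizons shared by several masses.

{\bf Conformal Frames:} The sphere in Eq.~(\ref{data}) is not unique. For $\zeta$ in the open unit ball of $R^4$, put $J^2=(1-|\zeta|^2)/|x-\zeta|^2$. Then $J^4g_0$ is another unit round metric, which we call a frame. Equation (\ref{data}) holds in it with $\psi/J$ in place of $\psi$, and $\alpha_iJ(x_i)$ in place of $\alpha_i$.

Let $A=\sum_i\alpha_i$. We call a frame {\it admissible} if $\alpha_i\le A/2$ for all $i$, so that no single source dominates. Such frames always exist. The sets of $\zeta$ on which $\alpha_i>A/2$ are open and disjoint, and each is non-empty, as one sees by letting $\zeta\to x_i$ radially. They therefore cannot cover the connected ball.

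We call $b>0$ a {\it floor} for a frame if $\psi-\psi_i\ge b$ everywhere, for every $i$. In that case
\beq
\psi\ge b\,,\qquad \alpha_i\le m_i/2b\,. \label{floor}
\eeq
Chordal distances are at most $2$, so an admissible frame has the floor $b=A/4$.

\section{Excess Interaction Energy}

Near $x_i$, the other masses stretch lengths by the factor $b_i^2$. This suggests the separation $r_{ij}=b_ib_j|x_i-x_j|$, for which Eq.~(\ref{mass}) gives
\beq
-\sum_{i<j}\frac{m_im_j}{r_{ij}}=-4\sum_{i<j}\frac{\alpha_i\alpha_j}{|x_i-x_j|}=-M\,. \label{pair}
\eeq
The total pair energy is thus $-M$ for every arrangement, in agreement with the limit seen for lattices\cite{clifton}. To distinguish one arrangement from another we must subtract a background.

Since $\av{1/|x-y|}=8/3\pi$, spreading the sources uniformly would turn the middle expression in Eq.~(\ref{pair}) into $-16A^2/3\pi$. We therefore define the excess interaction energy
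\beq
W=-\sum_{i<j}\frac{m_im_j}{r_{ij}}+\frac{16A^2}{3\pi}\,,\qquad w=\frac WM\,.
\eeq
It is negative when the masses are more tightly bound than a uniform distribution. Writing $\bar\psi=\av\psi=8A/3\pi$, we have
\beq
1+w=\frac{16A^2}{3\pi M}=\frac{\bar\psi^2}{a_F}\,. \label{w}
\eeq
Thus $|w|$ is the mass deficit of Ref.~\refcite{kor}, and is given by a finite sum. Our task is to relate it to the physical radius $a$.

In an admissible frame Eq.~(\ref{floor}) gives $A^2\le2M$, so $-1<w<3$. We let $w_*$ be the supremum of $w$ over admissible frames. It is a frame-independent property of the data.

\section{The Geometry Near the Masses}

The functions $h_i=\psi_i/\psi$ do not depend on the frame. Each is harmonic for $g$, tends to $1$ in the $i$th end, and tends to $0$ in the others. In the Schwarzschild geometry the horizon is the surface $h_i=\frac12$. In general it may have many components, but the next lemma shows that the difference has little effect on volumes.

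\medskip
{\bf Lemma 1:} {\it For every $i$:

(i) $\int k(h_i)|\nabla h_i|_g^2\,dV=2\pi m_i\int_0^1k(t)\,dt$ for any measurable $k\ge0$.

(ii) ${\rm Vol}({\cal C}\cap\{h_i>\frac12\})\le Cm_i^3$.

(iii) In a frame with floor $b$, $|E_i\cup\{h_i>\frac12\}|\le C(m_i/b^2)^3$.}
\medskip

{\it Proof.} The inversion $y=\alpha_i^2(x-x_i)/|x-x_i|^2$ maps the sphere to a flat three-space, in which
\beq
g=\Psi^4dy^2\,,\qquad \Psi=\frac1{h_i}=1+\sum_{j\ne i}\frac{q_j}{|y-y_j|}\,,\qquad q_j=\frac{\alpha_i\alpha_j}{|x_i-x_j|}\,.
\eeq
Here $\sum_jq_j=m_i/2$. The flux of $\nabla h_i$ through a regular level set equals the Euclidean integral of $|\nabla\Psi|$ over that set, which is $2\pi m_i$ by Gauss's law. The coarea formula gives (i).

The complement of $E_i$ in this chart is bounded. As $\Psi\ge1$, Eq.~(\ref{penrose}) shows that its boundary has Euclidean area at most $16\pi m_i^2$. Its Euclidean volume is then at most $\frac{4\pi}3(2m_i)^3$, by the isoperimetric inequality (compare Ref.~\refcite{schwartz}). Since $\Psi^6<64$ where $h_i>\frac12$, we obtain (ii).

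For (iii) we first bound the Euclidean volume $Y(s)$ of $\{\Psi\ge1+s\}$, with $s>0$. The integral of $1/|y-y_j|$ over a set of given volume is largest for a ball centred on $y_j$. Integrating $\Psi-1$ therefore gives $sY\le Cm_iY^{2/3}$, or
\beq
Y(s)\le C(m_i/s)^3\,. \label{level}
\eeq
In particular ${\rm Vol}\{\frac14<h_i<\frac12\}\le Cm_i^3$. The coarea formula, the Cauchy--Schwarz inequality and (i) now give a regular value $t\in(\frac14,\frac12)$ with ${\rm Area}\{h_i=t\}\le Cm_i^2$.

Put $\tau=m_i/b^2$. We may assume that $\tau$ is smaller than any fixed constant, as (iii) is otherwise trivial. By Eq.~(\ref{floor}), the set $\Omega_0=\{h_i>t\}$ lies in $\{|x-x_i|<2\tau\}$. So $|\Omega_0|\le C\tau^3$, which deals with $\{h_i>\frac12\}$.

Cut off every end at a large, strictly mean-convex coordinate sphere. Take these spheres so far out that $\Omega_0$ contains the $i$th removed piece and misses the others. Among sets $\Omega$ of finite perimeter with this same property, and with $|\Omega|\le\pi^2$, minimise ${\rm Area}(\partial\Omega)$. A minimiser exists by compactness, and comparison with $\Omega_0$ shows that its area is at most $Cm_i^2$. Its round area is then at most $C\tau^2$, because $\psi\ge b$. As $\Omega$ fills at most half of $S^3$, the isoperimetric inequality on the sphere gives $|\Omega|\le C\tau^3<\pi^2$.

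The volume constraint is therefore inactive, and the mean-convex spheres act as barriers. By the standard regularity theory for area-minimising boundaries, $\partial\Omega$ is a smooth closed minimal surface. The connected set $E_i$ meets $\Omega$ and does not meet $\partial\Omega$. Hence $E_i\subset\Omega$, which proves (iii). \hfill$\square$

\medskip
{\bf Smoothing the Masses:} We now remove the peaks from $\psi$. Let $t_i=(m_i/4)^{2/3}$. Then
\beq
t_i<\tfrac12\,,\quad t_i\le C\eps^{2/5}\,,\quad \sum_i\mu_it_i=\tfrac59\kappa\eps\,,\quad \sum_i\mu_it_i^2\le C\eps^{7/5}\,. \label{t}
\eeq
Define $\phi_i(h)=0$ for $0\le h\le t_i$, and
\beq
\phi_i(h)=h-\frac{3t_i}2+\frac{t_i^3}{2h^2}\qquad{\rm for}\quad h\ge t_i\,.
\eeq
This function is convex, with $0\le\phi_i'\le1$. The number $\nu_i=\phi_i(1)$ obeys $1\ge\nu_i\ge1-\frac32t_i\ge\frac14$. We set
\beq
F=1-\max_i\frac{\phi_i(h_i)}{\nu_i}\,,\qquad u=F\psi\,,\qquad z=\psi-u\,.
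\eeq
Both $u$ and $z$ are non-negative. For $h\propto1/r$, the profile $\phi_i$ is the potential of a point charge minus that of a uniform ball. This is the smearing used for Coulomb systems by Onsager\cite{onsager} and by Lieb and Narnhofer\cite{ln}. Applying it to $h_i$, instead of a coordinate distance, makes it independent of the frame and allows the masses to be arbitrarily close.

For a function $f$ on the sphere let $e(f)=\av{\frac43|\nabla f|^2+f^2}$. Let $H$ be the set on which $h_i\le\frac12$ for all $i$, and put $D=\av{1_H(\psi^6-u^6)}$. The quantities $e(u)$, $\av{u^6}$ and $D$ are the same in all frames.

\medskip
{\bf Lemma 2:} {\it The function $u$ is Lipschitz on $S^3$, and:

(i) $z\le u$ on $H$, and $\psi-\psi_i\ge\nu_iu$ everywhere.

(ii) $e(u)\le1+\frac23\kappa\eps+C\eps^{7/5}$.

(iii) $a^3\le\av{u^6}+D+C\eps^{9/5}$, and $D\le C\eps$.

(iv) In a frame with floor $b$, $6\av z\le b^{-5}\kappa\eps(1+C\eps^{2/5})$ and $\av{z^2}\le Cb^{-4}\eps^{7/5}$.}
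\medskip

{\it Proof.} Near $x_i$ only $\phi_i$ is non-zero. There $u$ is the smooth function $\psi-\psi_i$ times a smooth function of $h_i$, and $h_i$ is Lipschitz. So $u$ is Lipschitz. Convexity gives $\phi_i(\frac12)\le\nu_i/2$, so $F\ge\frac12$ on $H$. Also $\nu_iF\le\nu_i-\phi_i(h_i)\le1-h_i$. This proves (i).

Away from the sources, $L\psi=0$ implies
\[
|\nabla u|^2+\tfrac34u^2=\psi^2|\nabla F|^2+{\rm div}(F^2\psi\nabla\psi)\,.
\]
At distance $r$ from a source $F=O(r)$, so the flux of $F^2\psi\nabla\psi$ through small spheres vanishes in the limit. Integrating, and using Lemma 1(i), we find
\[
e(u)=\frac2{3\pi^2}\int|\nabla F|_g^2\,dV\le\sum_i\frac{\mu_i}{\nu_i^2}\int_0^1\phi_i'(h)^2\,dh\,.
\]
The last integral equals $1-\frac95t_i+t_i^3-\frac15t_i^6$, while $\nu_i^{-2}=1+3t_i+O(t_i^2)$. The sum is therefore $\sum_i\mu_i(1+\frac65t_i+O(t_i^2))$, and Eq.~(\ref{t}) gives (ii).

The first part of (iii) follows from Lemma 1(ii). For the second, $2\pi^2D=\int_H(1-F^6)\,dV$ and $1-F^6\le24\sum_ih_i1_{\{h_i>t_i\}}$. In the flat chart of the $i$th end, split the range of $\Psi$ into dyadic intervals and use Eq.~(\ref{level}). This gives
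\[
\int_{t_i<h_i\le1/2}h_i\,dV=\int_{2\le\Psi<1/t_i}\Psi^5\,d^3y\le Cm_i^3\sum_{2\le2^k<1/t_i}4^k\le\frac{Cm_i^3}{t_i^2}\,.
\]
Since $m_i^3/t_i^2=16m_it_i$, summing over $i$ shows that $D\le C\eps$.

Finally, $\phi_i(h)/h$ is non-decreasing. With $r=|x-x_i|$ and $p_i=m_i/2b^2$, Eq.~(\ref{floor}) therefore gives
\[
\psi\,\phi_i(\psi_i/\psi)\le b\,\phi_i(\psi_i/b)\le b\,\phi_i(p_i/r)\,.
\]
The round volume element is $4\pi r^2\sqrt{1-r^2/4}\,dr\le4\pi r^2dr$. Hence
\[
\av z\le\sum_i\frac{2b}{\pi\nu_i}\int_0^{p_i/t_i}\phi_i(p_i/r)\,r^2dr=\sum_i\frac{b\,p_i^3}{5\pi\nu_it_i^2}=\frac3{10b^5}\sum_i\frac{\mu_it_i}{\nu_i}\,.
\]
As $z$ is a maximum over $i$, its square is at most the sum of the squares. Using $\phi_i(h)\le h$ we get $\av{z^2}\le C\sum_ib^2p_i^3/t_i\le Cb^{-4}\sum_i\mu_it_i^2$. Equation (\ref{t}) now gives (iv). \hfill$\square$

\section{Consequences of Structure for the Cosmological Scale}

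We need two known inequalities, both transferred from $R^3$ by stereographic projection. The first is the sharp Sobolev inequality\cite{aubin,talenti}, $\av{f^6}^{1/3}\le e(f)$. For smooth, conformally flat dust data, taking $f$ to be the conformal factor gives $a\le a_F$ at once. For black holes it combines with Lemma 2(ii) and (iii) to give
\beq
a/a_F\le1+C\eps\,. \label{crude}
\eeq

The second is the theorem of Bianchi and Egnell\cite{be}. There is a constant $\beta>0$, which we may take to be at most $\frac12$, such that
\[
e(f)-\av{f^6}^{1/3}\ge\beta\inf e(f-c)
\]
whenever $e(f)$ is finite. The infimum is over all constants $c$ and all frames, with $f$ transforming like $\psi$.

In any frame, write $u=c+v$ with $c=\av u$. This is the optimal constant, and $e(u)=c^2+e(v)$. The mean of $u$ in the frame $\zeta$ is $\av{uJ^5}$, which tends to zero as $|\zeta|\to1$ because $u$ is bounded. So some frame maximises $c$, and we call it the {\it best frame}. In it,
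\beq
\av{u^6}^{1/3}\le e(u)-\beta e(v)=(1-\beta)e(u)+\beta c^2\,. \label{BE}
\eeq

\medskip
{\bf Theorem 1:} {\it For all data of the form (\ref{data}),}
\beq
1+w_*-\frac{C\eps^{6/5}}{1+w_*}\;\le\;\frac a{a_F}\;\le\;1+\frac\beta2\,w_*+C\eps\,. \label{thm1}
\eeq
{\it In particular, along any sequence of data with $\max_i\mu_i\to0$, we have $a/a_F\to1$ if and only if $w_*\to0$.}
\medskip

{\it Proof.} Take any admissible frame, and let $X=\bigcup_i(E_i\cup\{h_i>\frac12\})$. Lemma 1(iii), with $b=A/4$, gives
\beq
|X|\le C\bar\psi^{-6}\eps^{9/5}\,. \label{X}
\eeq
The integral of $\psi_i$ over $X$ is at most its integral over a cap of the same volume about $x_i$. So $\av{1_X\psi}\le C\bar\psi|X|^{2/3}$. By H\"older's inequality,
\[
a^{1/2}=\av{1_{\cal C}\psi^6}^{1/6}\ge\av{1_{\cal C}\psi}\ge\bar\psi\,(1-C\bar\psi^{-4}\eps^{6/5})\,.
\]
It follows that $a\ge\bar\psi^2-C\eps^{6/5}/\bar\psi^2$. Using Eq.~(\ref{w}) and taking the supremum over admissible frames gives the lower bound. Together with Eq.~(\ref{crude}), it also shows that $w_*\le C\eps$.

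Now use the best frame. Lemma 2(ii), Lemma 2(iii) and Eq.~(\ref{BE}) give
\[
a\le1-\beta+\beta c^2+C\eps\,,
\]
where we used $1-\beta\ge\frac12$ in taking the cube root. If this frame is admissible then $c^2\le\bar\psi^2\le1+w_*$. The upper bound follows, because $\beta w_*\le\frac\beta2w_*+C\eps$.

If it is not admissible, then $\alpha_i>A/2$ for some $i$, and $m_i\ge\alpha_i(A-\alpha_i)\ge(A-\alpha_i)^2$. Averaging the second inequality in Lemma 2(i) gives $c\le C(A-\alpha_i)$. Hence $c^2\le C\eps^{3/5}$, and so $c^2\le\frac12+C\eps$ by Young's inequality. Then $a\le1-\frac\beta2+C\eps$, and the upper bound follows because $w_*>-1$.

The last statement follows from Eq.~(\ref{thm1}) and $w_*\le C\eps$. \hfill$\square$

\medskip
So, up to a discreteness term of order $\eps$, excess binding energy always makes the universe smaller, however the structure is organised. When $w$ is small we can say by how much.

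\medskip
{\bf Theorem 2:} {\it In any admissible frame,}
\beq
a=\frac4{3\pi}(M+W)+5\av{(\psi-\bar\psi)^2}+O\big(\eps^{7/5}+|w|^{3/2}\big)\,a_F\,. \label{thm2}
\eeq
{\it Suppose also that $\sum_i\alpha_i{\cal Y}(x_i)=0$ for all spherical harmonics ${\cal Y}$ of degrees $1,\ldots,\ell-1$, where $\ell\ge2$. Then}
\beq
1+w-C\big(\eps^{7/5}+|w|^{3/2}\big)\le\frac a{a_F}\le1+\gamma_\ell\,w+C\big(\eps+|w|^{3/2}\big)\,, \label{gamma}
\eeq
{\it where $\gamma_\ell=1-15/[(2\ell+1)(2\ell+3)]$, and $C$ does not depend on $\ell$.}
\medskip

{\it Proof.} Put $\eta=\eps^{7/5}+|w|^{3/2}$ and $\xi=\psi-\bar\psi=v+z-\av z$. The quantities $a$, $w$ and $\av{\xi^2}\le CA^2$ are uniformly bounded, so there is nothing to prove if $w<-\frac12$. Otherwise $\frac12\le\bar\psi^2\le4$, and Lemma 2(iv) gives $\av z\le C\eps$ and $\av{z^2}\le C\eps^{7/5}$. As $c=\bar\psi-\av z$, Lemma 2(ii) gives
\beq
e(v)=e(u)-c^2\le-w+C\eps\,. \label{ev}
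\eeq
By the Sobolev inequality, $\av{|v|^3+v^6}\le C\eta$.

Let $P=\bar\psi^6+6\bar\psi^5\xi+15\bar\psi^4\xi^2$. The complement of $X$ lies in $H$, so on it $z\le u\le2+|v|$. Treating the cases $|v|\le1$ and $|v|>1$ separately, we find there
\[
|\psi^6-P|\le C(|\xi|^3+\xi^6)\le C(z^2+|v|^3+v^6+\eps^3)\,.
\]
On $X$ we have $|P|\le C(1+|v|^3+z^2)$, so $\av{1_X|P|}\le C\eta$ by Eq.~(\ref{X}). Finally, Lemma 1(ii) shows that $a^3=\av{(1-1_X)\psi^6}+O(\eps^{9/5})$. These three estimates give
\[
a^3=\av P+O(\eta)=\bar\psi^6+15\bar\psi^4\av{\xi^2}+O(\eta)\,.
\]
Since $\av{\xi^2}\le C(|w|+\eps)$, the right-hand side is $(\bar\psi^2+5\av{\xi^2})^3+O(\eta)$. Taking cube roots gives Eq.~(\ref{thm2}), and with it the lower bound in Eq.~(\ref{gamma}).

Under the extra hypothesis, $\xi$ contains only harmonics of degree at least $\ell$. On these, $e(f)\ge\lambda_\ell\av{f^2}$ with $\lambda_\ell=(2\ell+1)(2\ell+3)/3$. Projecting $v+z$ onto them gives
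\[
\av{\xi^2}^{1/2}\le\big(e(v)/\lambda_\ell\big)^{1/2}+C\eps^{7/10}\,.
\]
Square this, and use Eq.~(\ref{ev}) together with $\eps^{7/10}|w|^{1/2}\le\eps^{21/20}+|w|^{3/2}$. The result is $\av{\xi^2}\le-w/\lambda_\ell+C(\eps+|w|^{3/2})$. Substituting into Eq.~(\ref{thm2}) gives the upper bound. \hfill$\square$

\medskip
Equation (\ref{thm2}) is the Friedmann constraint for these models. Consider the regime $\eps\ll|w|\ll1$. If the sources have no dipole moment, the radius responds as if a fraction between $\gamma_2=4/7$ and $1$ of the excess binding energy had been removed from the mass. The number $4/7$ is the spectral gap familiar from the stability theory of the Sobolev inequality\cite{be}. The fraction tends to $1$ as the distribution becomes uniform on more of the large scales. For example, any pattern of clusters with the symmetry of the 120-mass lattice has $\ell=12$, and the fraction is then at least $44/45$.

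\section{The Largest Universe of a Given Mass}

Discreteness allows $a$ to exceed $a_F$. We can now find the greatest possible excess.

\medskip
{\bf Theorem 3:} {\it For all data of the form (\ref{data}),}
\beq
\frac a{a_F}\le1+\kappa\eps+C\eps^{7/5}\,. \label{thm3}
\eeq
{\it There is a sequence of such data with $\eps\to0$ and $(a/a_F-1)/\eps\to\kappa$. The constant $\kappa$ therefore cannot be lowered.}
\medskip

Both parts use the conformal factor of an Einstein--Straus vacuole\cite{es}. Let $B$ be a cap of angular radius $\chi_0<\pi$ about a point $x$, and put $s=\sin(\chi_0/2)$. At angle $\chi$ from $x$ define
\[
q=\frac{\sin^3(\chi_0/2)}{\sin(\chi/2)}+\frac{\cos^3(\chi_0/2)}{\cos(\chi/2)}-1
\]
inside $B$, and $q=0$ outside. The displayed expression is convex in $\chi$, and vanishes at $\chi_0$ along with its derivative. So $q\ge0$, and $Lq=8\pi s^3\delta_x-\frac341_B$. Inverting $L$ gives
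\beq
\frac{2s^3}{|x-y|}=q(y)+U_B(y)\,,\qquad U_B(y)=\frac3{16\pi}\int_B\frac{dy'}{|y-y'|}\,, \label{cap}
\eeq
where the integral uses the round measure. Note that $U_B(x)=1-\cos^3(\chi_0/2)$, and that $U_{S^3}=1$.

\medskip
{\it Proof of the inequality.} By Eq.~(\ref{crude}) we may assume that $\eps$ is small, and we may clearly assume that $a\ge1$. Lemma 2(iii) then gives $\av{u^6}\ge1-C\eps$. In the best frame, Eq.~(\ref{BE}) and Lemma 2(ii) imply
\[
e(v)\le C\eps\,,\qquad \av{v^6}\le C\eps^3\,,\qquad c=1+O(\eps)\,.
\]

We claim that this frame has a floor close to $1$. Take any point $x$, and the cap about it with $\chi_0=\eps^{1/5}$. Put $y=x_j$ in Eq.~(\ref{cap}), drop $q$, multiply by $\alpha_j$, and sum over $j\ne i$. With Lemma 2(i) and H\"older's inequality this gives
\[
(\psi-\psi_i)(x)\ge\frac3{32\pi s^3}\int_B(\psi-\psi_i)\ge\frac{3|B|\nu_i}{32\pi s^3}\big(c-C\eps^{1/2}|B|^{-1/6}\big)\,.
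\]
Here $3|B|/32\pi s^3=1+O(\chi_0^2)$ and $|B|^{-1/6}\le C\eps^{-1/10}$. So $b=1-C\eps^{2/5}$ is a floor. By Lemma 2(iv), $6\av z\le\kappa\eps+C\eps^{7/5}$ and $\av{z^2}\le C\eps^{7/5}$.

On $H$ we have $0\le z\le u=c+v$. Treating $|v|\le1$ and $|v|>1$ separately gives
\[
(u+z)^6-u^6\le6c^5z+C(|v|z+z^2+v^6)\,.
\]
By H\"older's inequality, $\av{|v|z}\le\av{v^6}^{1/6}\av z^{2/3}\av{z^2}^{1/6}\le C\eps^{7/5}$. Hence $D\le\kappa\eps+C\eps^{7/5}$. Lemma 2 and the Sobolev inequality now give
\[
a^3\le e(u)^3+D+C\eps^{9/5}\le1+3\kappa\eps+C\eps^{7/5}\,,
\]
which implies Eq.~(\ref{thm3}). \hfill$\square$

\medskip
{\it Proof of sharpness.} We use a Swiss-cheese arrangement, of the kind related to black hole data by Fennen and Giulini\cite{fg}. Fix a small $\theta>0$. By Vitali's covering theorem there are disjoint open caps $B_1,B_2,\ldots$, with radii $\chi_i\le\theta$, that cover $S^3$ up to a null set. Place sources of strength $\alpha_i=2\sin^3(\chi_i/2)$ at the centres of the first $N$ caps, and let $N\to\infty$.

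For $j\ne i$, Eq.~(\ref{cap}) gives $\psi_j(x_i)=U_{B_j}(x_i)$. Since $\sum_jU_{B_j}=1$, the number $b_i$ increases to $\cos^3(\chi_i/2)$, and $m_i$ increases to $\frac12\sin^3\chi_i$. The sums defining $A$, $M$ and $\sum_im_i^{5/3}$ converge monotonically.

Let $\omega_i=|B_i|/2\pi^2=(2\chi_i-\sin2\chi_i)/2\pi$, so that $\sum_i\omega_i=1$. The limiting values obey
\[
\frac{4m_i}{3\pi}=\omega_i\Big(1-\frac3{10}\chi_i^2+O(\chi_i^4)\Big)\,,\qquad \frac{8\alpha_i}{3\pi}=\omega_i\Big(1+\frac3{40}\chi_i^2+O(\chi_i^4)\Big)\,,
\]
and $\chi_i^2=(3\pi\omega_i/2)^{2/3}(1+O(\theta^2))$. By Eq.~(\ref{w}),
\[
w=\frac9{20}\sum_i\omega_i\chi_i^2\,\big(1+O(\theta^2)\big)=\kappa\eps\,\big(1+O(\theta^2)\big)\,,\qquad 0<\eps\le C\theta^2\,.
\]
The same estimates for $w/\eps$ and $\eps$ hold for a sufficiently large finite $N$, and the frame is then admissible. The lower bound in Theorem 1 gives $(a/a_F-1)/\eps\ge\kappa-C\theta^{2/5}$. Letting $\theta\to0$, and using Eq.~(\ref{thm3}), completes the proof. \hfill$\square$

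\medskip
The extremal term has a simple meaning. Let $R_i$ be the radius of a Euclidean ball holding the fraction $\mu_i$ of the Friedmann volume. Then $\kappa\eps M=\frac9{10}\sum_im_i^2/R_i$. Up to sign, this is the Lieb--Narnhofer bound for point charges in a neutralising background\cite{ln}.

{\bf Identical Masses:} The packing above uses masses of many sizes. Very little is lost by requiring them to be equal.

\medskip
{\bf Theorem 4:} {\it Let $\sigma_N$ be the supremum of $a/a_F-1$ over all data of the form (\ref{data}) with $N$ equal proper masses. Then}
\beq
1.259\le\liminf_{N\to\infty}N^{2/3}\sigma_N\le\limsup_{N\to\infty}N^{2/3}\sigma_N\le\kappa<1.265\,.
\eeq

{\it Proof.} The upper bound is Theorem 3. For the lower bound we first choose the positions, and then adjust the $\alpha_i$.

The indirect energy of a random set of points is the expectation of $\sum_{i<j}|y_i-y_j|^{-1}$, minus the Coulomb self-energy of its mean density. Lewin, Lieb and Seiringer\cite{lls} proved that its least value per point, for mean density exactly $1$ in a cube, has a large-volume limit no greater than the body-centred cubic value $\simeq-1.4442$. We can therefore fix an integer $n$, and a random set of $n$ points with mean density $1$ in a cube of volume $n$, whose indirect energy is at most $-1.4441\,n$.

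Given $\theta>0$, cover $S^3$ up to a null set by finitely many disjoint open patches, each with a volume-preserving chart that changes chordal distances by a factor within $1\pm\theta$. Such charts exist near any point: take volume-preserving coordinates, and make them orthonormal at that point by a linear map.

Let $\rho=N/2\pi^2$. For large $N$, disjoint coordinate cubes of volume $n/\rho$ fill at least a fraction $1-\theta$ of the sphere. Put an independent, rescaled copy of the random set in each cube. Divide the rest of the sphere into sets of volume $1/\rho$, and put one independent, uniformly distributed point in each.

This gives $N$ points with constant mean density $\rho$. By independence, their indirect energy for the chordal distance is the sum of those of the cells. A one-point cell contributes a negative amount. A cube contributes at most $-(1.4441-C\theta)n\rho^{1/3}$, as $n$ is fixed. Some realisation therefore has
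\[
\sum_{i<j}\frac1{|x_i-x_j|}\le\frac{4N^2}{3\pi}-(1.4441-C\theta)N\rho^{1/3}\,.
\]
Now $\frac{3\pi}4(2\pi^2)^{-1/3}\times1.4441>1.259$. For small enough $\theta$, setting all $\alpha_i=1$ thus gives
\beq
M\le\frac{16N^2}{3\pi}\big(1-1.259\,N^{-2/3}\big)\,. \label{trial}
\eeq

Keep these positions, and minimise $M$ over the $\alpha_i$ subject to $\prod_i\alpha_i=1$. We have $\alpha_i\alpha_j\le M$ for $i\ne j$, so $\alpha_i^{N-2}=\prod_{j\ne i}\alpha_i\alpha_j\le M^{N-1}$. The sublevel sets are therefore compact, and a minimiser exists. Since $\alpha_i\,\partial M/\partial\alpha_i=2m_i$, its proper masses are all equal. It still satisfies Eq.~(\ref{trial}), and $A\ge N$ by the inequality of arithmetic and geometric means. By Eq.~(\ref{w}), $w\ge1.259\,N^{-2/3}$.

The frame is admissible for $N\ge10$. Indeed, $\alpha_i>A/2\ge N/2$ would imply
\[
m_i\ge\alpha_i(A-\alpha_i)\ge(N-1)\,\alpha_i^{(N-2)/(N-1)}\ge(N-1)\sqrt{N/2}>2N\,,
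\]
whereas Eq.~(\ref{trial}) gives $m_i=M/N<2N$. Theorem 1, with $\eps=N^{-2/3}$, now gives $\sigma_N\ge1.259\,N^{-2/3}-CN^{-4/5}$. \hfill$\square$

\section{Conclusions}

We have related the physical volume of a closed universe of black holes to its proper masses and their interactions, for every arrangement of those masses. Discreteness can raise the radius above the Friedmann value by at most a fraction $\kappa\sum_i(m_i/M)^{5/3}$, to leading order, and this bound is sharp. For $N$ identical masses the largest excess falls off as $N^{-2/3}$, with a coefficient that we have determined to within half a percent.

The results also clarify the contrast found in Ref.~\refcite{clifton}. The total pair energy is always $-M$, so it cannot distinguish between arrangements. The scale depends instead on the excess over a uniform distribution. When the individual masses are small, any appreciable excess binding makes the universe smaller than the Friedmann model with the same proper mass. If the binding is weak and confined to small scales, it enters the Friedmann constraint just as mass does.

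These statements compare conformally flat initial data at a moment of time symmetry, with no cosmological constant, and we have not evaluated the constants $C$ and $\beta$. In a universe that evolves, masses gain kinetic energy as they cluster. How that energy combines with $W$ in the large-scale expansion remains to be determined.

\end{document}
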